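\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\def\Z{\mathbb Z}\def\R{\mathbb R}\def\N{\mathbb N}
\def\P{\mathbb P}\def\E{\mathbb E}\def\ES{{\rm E}}\def\EE{{\bf E}}
\def\cA{\mathcal A}\def\cF{\mathcal F}\def\cG{\mathcal G}\def\cH{\mathcal H}
\def\cI{\mathcal I}\def\cJ{\mathcal J}\def\cW{\mathcal W}\def\cD{\mathcal D}
\def\Qb{\overline Q}\def\eps{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\underline{Step #1:}}

\begin{document}
\title{Intermittency on catalysts:\\ localization of the reactant under symmetric exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the parabolic Anderson equation $\partial u/\partial t=\kappa\Delta u+\gamma\xi u$ on $\Z^d$ with $u(\cdot,0)=\delta_0$, where the catalyst $\xi$ is simple symmetric exclusion in equilibrium. Intermittency for this model has been studied through the moments of $u$. Here we describe the solution in a typical realization of the catalyst.

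In $d=3,4$ the solution is localized for all values of the parameters: almost surely, at most times, nearly all of its mass sits on a bounded number of sites. In $d\ge5$ it is localized for small $\kappa$ and satisfies a central limit theorem for large $\kappa$.

Localization is deduced from a gap between the quenched and the annealed Lyapunov exponent. We show that this gap is present for all $\kappa$ if and only if $d\le4$. This confirms predictions of G\"artner, den Hollander and Maillard in $d\neq4$ and disproves their prediction in $d=4$.
\end{abstract}

\section{Introduction and main results}

\subsection{Model}

Our subject is the parabolic Anderson equation with a point source,
\begin{equation}\label{pam}
\frac{\partial}{\partial t}u(x,t)=\kappa\Delta u(x,t)+\gamma\,\xi_t(x)\,u(x,t),\qquad u(\cdot,0)=\delta_0,\qquad x\in\Z^d,\ t\ge0 .
\end{equation}
Here $\Delta u(x)=\sum_{|e|=1}[u(x+e)-u(x)]$, $\kappa,\gamma\in(0,\infty)$, and $\xi$ is simple symmetric exclusion in equilibrium with density $\rho\in(0,1)$. One thinks of $\xi$ as a catalyst, and of $u$ as the mean number of reactant particles that jump at rate $2d\kappa$ and branch at rate $\gamma$ on occupied sites.

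We construct $\xi$ by stirring. Every nearest-neighbor bond carries a Poisson process of \emph{links} with rate $1/2d$. The \emph{trajectory} $\omega_x$ starts at $x$ and crosses every link it meets. It is a simple random walk with step rate 1, whose kernel we call $p_t$. The trajectories carry independent Bernoulli($\rho$) \emph{labels} $\sigma_\omega$, and $\xi_t(\omega(t))=\sigma_\omega$. We write $\P,\E$ for the law of links and labels, $\nu$ for the law of $\xi_0$ on $\Omega=\{0,1\}^{\Z^d}$, and $\E_\eta$ when $\xi_0=\eta$.

\subsection{Lyapunov exponents and localization}

Let $X$ be the random walk with generator $\kappa\Delta$, with expectation $\ES_x$, and put $\EE=\E\,\ES_0$. With $H_t=\int_0^t\xi_s(X_s)\,ds$, the solution, its total mass and its profile are
\[
u(x,t)=\ES_0\big(e^{\gamma H_t};X_t=x\big),\qquad U(t)=\sum_xu(x,t),\qquad f_t=u(\cdot,t)/U(t).
\]
The \emph{quenched} and the \emph{annealed} Lyapunov exponents are
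\[
\lambda_0=\lim_{t\to\infty}\frac1t\log U(t)\quad\text{a.s.},\qquad
\lambda_p=\lim_{t\to\infty}\frac1{pt}\log\E\,U(t)^p,\quad p\in\N .
\]
The first limit exists by Lemma \ref{exist} below, and $\lambda_0\le\lambda_1$. By time reversal, the $\lambda_p$ are the exponents of G\"artner, den Hollander and Maillard \cite{GHM07}. We use the following facts from that paper (Theorems 1--2 and Remark 1): $\lambda_p$ exists and is continuous in $\kappa\in[0,\infty)$; $\lambda_p=\gamma$ if $d\le2$; and $\lambda_p>\gamma\rho$ for all $\kappa\ge0$ if $d\ge3$.

We call the solution \emph{localized} if for every $\delta>0$ there is a deterministic $N\in\N$ such that
\begin{equation}\label{loc}
\liminf_{t\to\infty}\frac1t\,{\rm Leb}\Big\{s\le t\colon\ \max_{|A|\le N}\sum_{x\in A}f_s(x)\ge1-\delta\Big\}\ge1-\delta\qquad\text{a.s.}
\end{equation}

\subsection{Main theorems}

Throughout, $\gamma>0$ and $\rho\in(0,1)$ are arbitrary. The first theorem turns a gap between exponents into a statement about the shape of the solution.

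\begin{theorem}\label{T1}
Let $d\ge3$ and $\kappa>0$. If $\lambda_0<\lambda_1$, then the solution is localized.
\end{theorem}

The second theorem provides the gap.

\begin{theorem}\label{T2}
{\rm(i)} If $d\le4$, then $\lambda_0<\lambda_1$ for all $\kappa>0$.\\
{\rm(ii)} If $d\ge5$, then $\lambda_0<\lambda_1$ for all small $\kappa>0$.
\end{theorem}

The third theorem shows that fast diffusion closes the gap in high dimensions.

\begin{theorem}\label{T3}
Let $d\ge5$ and let $\kappa$ be large enough. Then $\lambda_0=\lambda_1$. Moreover, there is a $\varsigma>0$ such that, for every bounded continuous $\varphi$,
\[
\sum_xf_n(x)\,\varphi(x/\sqrt n)\longrightarrow\int\varphi\,d{\cal N}(0,\varsigma^2{\rm Id})\qquad\text{in probability as }n\to\infty\text{ in }\N .
\]
\end{theorem}

Since $f_t\le e^\gamma f_np_{2d\kappa(t-n)}$ for $t\in[n,n+1]$, the last statement gives $\max_xf_t(x)\to0$ in probability, which excludes (\ref{loc}). Hence:

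\begin{corollary}
In $d=3,4$ the solution is localized for all $\kappa>0$. In $d\ge5$ it is localized for small $\kappa$ and not for large $\kappa$.
\end{corollary}

\subsection{Discussion}

In \cite{GHM07} intermittency is defined by strict inequalities between the annealed exponents, which serve as evidence that the reactant forms sparse high peaks. These inequalities were obtained there for $d\ge3$ and small $\kappa$, and in \cite{GHM09} for $d=3$ and large $\kappa$. They do not say where the mass of a typical solution lies. For potentials that do not depend on time this question was answered in \cite{GKM,KLMS}. We know of no earlier answer for an interacting particle catalyst.

The quenched exponent was studied in \cite{GHM12,DGRS,EHM14,EHM15}. For exclusion, Section 1.5 of \cite{GHM12} conjectures that $\lambda_0<\lambda_1$ for all $\kappa$ when $d\le3$, and that the two curves merge at a finite $\kappa$ when $d\ge4$. Theorems \ref{T2}--\ref{T3} show that this is right for $d\neq4$ and wrong for $d=4$. Thus the critical dimension is 4, although the large-$\kappa$ asymptotics in \cite{GHM07,GHM09} single out $d=3$.

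The closest results concern directed polymers in an environment that is independent in time. There a gap implies localization \cite{CH,CSY}. Its strong form (\ref{loc}), introduced by Vargas \cite{V}, was derived from the gap by Bates and Chatterjee \cite{BC}. We borrow from their work the observation that thinly spread mass grows at the annealed rate. For such polymers the gap is always present in $d=1,2$ \cite{CV,La}, and a second moment bound gives diffusivity in $d\ge3$ at weak coupling \cite{IS,Bo}. Those proofs use that $U(t)/\E U(t)$ is a martingale and that the annealed path is a simple random walk. Both properties fail here. The annealed path has a long-range self-interaction (see \cite{ADS} for an annealed invariance principle among Poissonian traps in $d\ge6$), and the catalyst around a peak is biased by the whole past.

Three questions are left open: localization in $d=1,2$, the converse of Theorem \ref{T1}, and uniqueness of the transition point in $d\ge5$.

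\subsection{Heuristics behind Theorem \ref{T2}}

Suppose that $\lambda_0=\lambda_1$. Then a typical catalyst contains paths that look like the annealed path. The annealed path attracts catalyst particles at a positive rate, and each of them stays within distance $R$ for a time of order $R^2$. So it carries a cloud of order $R^2$ extra particles within distance $R$. It also moves at most diffusively, and along such a path a typical catalyst offers only fluctuations of order $R^{d/2}$. In $d=3$ this is a contradiction.

In $d=4$ the two orders agree. But a cloud that is visible on large scales forces the diffusion constant of the path to vanish, by reversibility. A subdiffusive path has too little entropy to select favorable fluctuations, so the cloud cannot be visible after all.

\subsection{Outline}

Section \ref{S2} collects general tools. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S3}, \ref{S4} and \ref{S5}, which can be read independently.

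\section{Preparatory facts and notation}\label{S2}

We write $(\tau_x\eta)(z)=\eta(z+x)$ and $\eta_s=\tau_{X_s}\xi_s$. The bracket $\langle\cdot,\cdot\rangle$ is the inner product of $\ell^2(\Z^d)$, and $B(z,r)$ is a Euclidean ball. The $\sigma$-field $\cF_s$ is generated by the labels and the links up to time $s$, and is trivial for $s<0$. Constants $c,C$ may depend on $d,\gamma,\rho$ and, outside Section \ref{S5}, on $\kappa$.

The first lemma is a case of the shape theorem for bounded potentials (cf.\ \cite{DGRS}).

\begin{lemma}\label{exist}
$t^{-1}\log U(t)$ converges a.s.\ and in mean to $\lambda_0=\lim_nn^{-1}\E\log u(0,n)$.
\end{lemma}

\begin{proof}
Let $y\in\Z^d$ and $q\in\N$. By Kingman's theorem and the space-time mixing of $\xi$, $(nq)^{-1}\log u(ny,nq)$ converges to a constant $\alpha(y/q)$. Symmetry and superadditivity give $2\alpha(v)=\alpha(v)+\alpha(-v)\le2\alpha(0)$. Sites with $|x|>Ct$ contribute $o(1)$ to $U(t)$. Fix $\eps>0$, take $q$ large and put $n=\lceil(1+\eps)t/q\rceil$. Each remaining $x$ is within distance $\eps t$ of $ny$ for one of finitely many $y$, and then $u(x,t)\le e^{C\eps t}u(ny,nq)$. So $\limsup t^{-1}\log U(t)\le\alpha(0)$. The lower bound is clear.
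\end{proof}

\subsection{Comparison with independent walks}

Liggett's inequality (\cite{Li}, Proposition VIII.1.7) gives, for finite $A$ and bounded $v\ge0$,
\begin{equation}\label{lig}
\E\prod_{x\in A}v(\omega_x(t))\le\prod_{x\in A}p_tv(x).
\end{equation}
We need a version with several times, similar to Proposition 1 of \cite{GHM07}.

\begin{lemma}\label{comp}
Let $t_0<\dots<t_n$ and let $\alpha_j,\beta_j\ge0$ be bounded functions on $\Z^d$. Put $F_{n+1}=1$ and $F_j(\omega)=\alpha_j(\omega(t_j))F_{j+1}(\omega)+\beta_j(\omega(t_j))$. Then $\E\prod_{x\in A}F_0(\omega_x)\le\prod_{x\in A}\E F_0(\omega_x)$.
\end{lemma}

\begin{proof}
Use backward induction on $j$. Given the positions at time $t_j$, expand $\prod(\alpha_jF_{j+1}+\beta_j)$ as a sum over subsets of $A$, apply the hypothesis to each subset, and resum. Then apply (\ref{lig}) to the preceding time interval.
\end{proof}

By Fatou's lemma we may pass to infinite $A$ and to limits of such functionals in the applications below.

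\begin{lemma}\label{lin}
Let $b_0,\dots,b_n$ have finite support and satisfy $\sum_{j\ge i}p_{t_j-t_i}|b_j|\le\frac12$ for all $i$. Put $S_\omega=\sum_jb_j(\omega(t_j))$. Then, for $\delta\in[0,1]$,
\begin{align}
\log\E\exp\sum_j\langle b_j,\xi_{t_j}-\rho\rangle&\le2\sum_{i\le j}\langle|b_i|,p_{t_j-t_i}|b_j|\rangle,\label{lin1}\\
\log\E\prod_\omega\big[1+\delta(e^{S_\omega}-1)\big]&\le2\delta\sum_j\|b_j\|_1.\label{lin2}
\end{align}
\end{lemma}

\begin{proof}
Apply Lemma \ref{comp} to a Bernoulli($\delta$) set $A$. This bounds the left side of (\ref{lin2}) by $\delta\sum_x\E(e^{S_{\omega_x}}-1)$, and that of (\ref{lin1}) by $\rho\sum_x\E(e^{S_{\omega_x}}-1-S_{\omega_x})$. The $k$-th Taylor term is at most $\sum_{j_1\le\dots\le j_k}\sum_x\E\prod_l|b_{j_l}(\omega_x(t_{j_l}))|$. By the Markov property, this bound shrinks by a factor $\frac12$ each time $k$ increases by one.
\end{proof}

For $b\ge0$, (\ref{lig}) with $v=e^{-b}$ gives $\E_\eta\exp(-\langle b,\xi_t-p_t\eta\rangle)\le\exp(\frac12\|b\|_2^2)$. Exchanging particles and holes gives the same bound with the opposite sign. Fix $r\ge2$, put $r_k=2^kr$, and let $\rho_k(y,s)=p_{r_k}\xi_{s+r-r_k}(y)$, to be read as $\rho$ if $s+r-r_k<0$. With $D_k=\rho_k-\rho_{k+1}$ we obtain, for $\theta\in\R$,
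\begin{equation}\label{dyad}
p_r\xi_s(y)-\rho=\sum_{k\ge0}D_k(y,s),\qquad
\E\big(e^{\theta D_k(y,s)}\mid\cF_{s+r-2r_k}\big)\le\exp\big(C\theta^2r_k^{-d/2}\big).
\end{equation}
When the conditioning is trivial, this is Hoeffding's bound under $\nu$.

\subsection{A spectral bound}

The process $(\eta_s)$ is reversible with respect to $\nu$. Its Feynman--Kac semigroup ${\cal P}_t$ with potential $\gamma\eta(0)$ satisfies $(F,{\cal P}_tF)\le\|F\|_\infty^2\E U(t)$. By the spectral theorem,
\begin{equation}\label{norm}
\|{\cal P}_t\|_{L^2(\nu)}\le e^{\lambda_1t},\qquad\text{and in particular}\qquad\E U(t)\le e^{\lambda_1t}.
\end{equation}
We combine such bounds with the method of Davies \cite{Da}. Consider a reversible jump process and a bounded potential $V$. Let $j$ be a bounded function of the transitions that changes sign when a transition is reversed, and vanishes outside a set of transitions of bounded total rate. Let $J_t$ be the sum of $j$ over the transitions up to time $t$. Put $\Gamma_j=\sum c\,(\cosh j-1)$, summed over the possible transitions with their rates $c$.

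\begin{lemma}\label{dav}
If the semigroup with weight $\exp\int_0^tV$ has $L^2$-norm at most $e^{\lambda t}$, then so does the semigroup with weight $\exp[J_t+\int_0^t(V-\Gamma_j)]$.
\end{lemma}

\begin{proof}
The generators differ by the bounded operator $BF=\sum c\,(e^j-1)F'-\Gamma_jF$, where $F'$ is the value after the transition. By reversibility, $(F,BF)=-\frac12\int\sum c\,(\cosh j-1)(F'-F)^2\le0$.
\end{proof}

\section{Localization: proof of Theorem \ref{T1}}\label{S3}

In this section $d\ge3$, and $o(1)$ is a deterministic quantity that vanishes as $T\to\infty$. Take $r=T^{1/20}$ in (\ref{dyad}) and define
\[
\Omega_T=\Big\{\eta\colon\ p_r\eta(z)\ge\rho-\sum_{k\ge0}r_k^{-1/5}\ \ \forall\,|z|\le T^2\Big\},\qquad
b_s=\sum_xf_s(x)1\{\tau_x\xi_s\notin\Omega_T\}.
\]
The first proposition says that the reactant mostly sees configurations in $\Omega_T$. The second says that these are as good for growth as equilibrium.

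\begin{proposition}\label{good}
$\limsup_{t\to\infty}t^{-1}\int_0^tb_s\,ds\le o(1)$ a.s.
\end{proposition}

\begin{proposition}\label{grow}
Uniformly in $\eta\in\Omega_T$,
\[
\log\E_\eta U(T)\ge(\lambda_1-o(1))T,\qquad\E_\eta\log U(T)\ge(\lambda_0-o(1))T .
\]
\end{proposition}

We will use the following consequence of orthogonality. If $V_s$ is $\cF_s$-measurable, then
\begin{equation}\label{lln}
\Big\|\int_0^t\big[V_s-\E(V_s\mid\cF_{s-h})\big]ds\Big\|_2\le\sqrt{2ht}\,\sup_s\|V_s\|_2 .
\end{equation}
An $L^2$-bound of order $\sqrt t$ gives an a.s.\ bound $o(t)$ along $t=n^2$. This suffices for time averages of bounded quantities.

\subsection{Proof of Theorem \ref{T1}}

Let $U_x=\ES_x\exp[\gamma\int_0^T\xi_{s+v}(X_v)dv]\in[1,e^{\gamma T}]$, so that $U(s+T)/U(s)=\sum_xf_s(x)U_x$. Put
\[
G_s=\frac1T\,\E\Big(\log\frac{U(s+T)}{U(s)}\Bigm|\cF_s\Big).
\]
By Lemma \ref{exist} and (\ref{lln}), $t^{-1}\int_0^tG_s\,ds\to\lambda_0$ a.s. Jensen's inequality and Proposition \ref{grow} give
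\begin{equation}\label{G1}
G_s\ge\lambda_0-o(1)-\gamma b_s .
\end{equation}

Fix $\alpha>0$. Let $A_s$ be the set of $x$ with $f_s(x)\le\eps$ and $\tau_x\xi_s\in\Omega_T$, and suppose that $f_s(A_s)\ge\alpha$. Given $\cF_s$, the sum $\sum_{x\in A_s}f_s(x)U_x$ has mean at least $\alpha e^{(\lambda_1-o(1))T}$. Each $U_x$ differs in conditional $L^2$-norm by at most $\delta_K$ from a function of the links within distance $K$ of $x$. For fixed $T$, $\delta_K\to0$ as $K\to\infty$, uniformly in $x$ and $\xi_s$. Hence the conditional standard deviation of the sum is at most $\delta_K+Ce^{\gamma T}(K^d\eps)^{1/2}$. For $\eps=\eps(T,\alpha)$ small, the sum therefore exceeds half of its mean with conditional probability at least $1-1/T$. Since always $U(s+T)\ge U(s)$, we get
\begin{equation}\label{G2}
G_s\ge\lambda_1-o(1)\qquad\text{whenever }f_s(A_s)\ge\alpha .
\end{equation}

Average (\ref{G1}--\ref{G2}) over $s$ and use Proposition \ref{good}. Almost surely, the times with $f_s(A_s)\ge\alpha$ have upper density at most $o(1)/(\lambda_1-\lambda_0)$, and those with $b_s\ge\alpha$ have upper density at most $o(1)/\alpha$. At all other times the sites with $f_s(x)>\eps$ carry mass at least $1-2\alpha$, and there are at most $1/\eps$ of them. Take $\alpha=\delta/2$ and $T$ large to get (\ref{loc}). \qed

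\subsection{Proof of Proposition \ref{good}}

By (\ref{dyad}), $b_s\le\sum_kb_s^k$ with
\[
b_s^k=\sum_xf_s(x)\,1\big\{\exists\,|z|\le T^2\colon\ D_k(x+z,s)<-r_k^{-1/5}\big\}.
\]
Given $\cF_{s+r-2r_k}$, the event in braces has probability at most $CT^{2d}\exp(-cr_k^{11/10})$, because $\frac d2-\frac25\ge\frac{11}{10}$. Put $s'=(s+r-2r_k)\vee0$. Since $U$ is non-decreasing,
\[
f_s\le e^{2\gamma r_k}\,f_{s'}p_{2d\kappa(s-s')},
\]
and the probability measure on the right is $\cF_{s+r-2r_k}$-measurable. Consequently
\[
\E(b_s^k\mid\cF_{s+r-2r_k})\le\eps_k:=CT^{2d}\exp\big(2\gamma r_k-cr_k^{11/10}\big).
\]
We have $\sum_k\eps_k=o(1)$, $\|b_s^k\|_2^2\le\eps_k$ and $\sum_k(r_k\eps_k)^{1/2}<\infty$. Apply (\ref{lln}) to each $b^k$ and sum over $k$. \qed

\subsection{Proof of Proposition \ref{grow}}

The trajectories that matter up to time $T$ are dilute in $d\ge3$, and so they pick up almost independent labels.

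\begin{lemma}\label{dil}
Let $\eta\in\Omega_T$, $v\in[T^{9/10},T]$, $A\subset B(0,T^{3/2})$ and $|A|\le T^{11/10}$. There is a set $A'\subset A$, determined by the links in $[r,v]$, with $\max_{x\in A}\P(x\notin A')=o(1)$, such that given these links $(\xi_v(x))_{x\in A'}$ dominates an i.i.d.\ Bernoulli$(\rho')$ family, where $\rho'=\rho-o(1)$.
\end{lemma}

\begin{proof}
Follow the trajectory through $(x,v)$ back to its position $Z_x$ at time $r$. Let $A'$ consist of those $x$ with $|Z_x|\le T^2$ and $|Z_x-Z_y|>2r+2$ for all $y\in A\setminus\{x\}$. Apply (\ref{lig}) to the indicator of a pair $\{z,z'\}$, and sum over pairs within distance $2r+2$. This gives $\P(|Z_x-Z_y|\le2r+2)\le Cr^dv^{-d/2}$. Hence $\P(x\notin A')\le o(1)+CT^{11/10-2d/5}=o(1)$.

For $x\in A'$ consider the event that, followed further back to time $0$, the trajectory stays in $B(Z_x,r)$ and ends on a particle of $\eta$. These events involve disjoint sets of bonds, and each has probability at least $p_r\eta(Z_x)-C/r$.
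\end{proof}

\noindent\underline{Annealed bound}: Let $X$ rest at $0$ until time $v=T^{9/10}$, which costs $e^{-2d\kappa v}$. Condition on $X$ and on the links after time $v$. Let $\ell_x$ be the time in $[v,T]$ that $X$ spends on the trajectory through $(x,v)$, and put $h_x=e^{\gamma\ell_x}-1$ and $A=\{x\colon\ell_x>0\}$. If $A$ satisfies the conditions of Lemma \ref{dil}, then Jensen's inequality gives
\[
\E_\eta\prod_{x\in A}\big(1+h_x\xi_v(x)\big)\ge\exp\sum_{x\in A}\P(x\in A')\log(1+\rho'h_x)\ge e^{-o(1)T}\prod_{x\in A}(1+\rho h_x).
\]
The last step uses $\log(1+\rho'h)\ge(\rho'/\rho)\log(1+\rho h)$ and $\sum_x\log(1+\rho h_x)\le\gamma T$. The last product has mean $\E U(T-v)$ and is at most $e^{\gamma T}$.

It remains to see that the conditions on $A$ fail with superexponentially small probability. First, $|A|-1$ is dominated by a Poisson variable with mean $(2d\kappa+1)T$. Second, $x\in A$ requires $|x|/2$ jumps of $X$ or of the trajectory through $(x,v)$. Poisson tail bounds finish the argument.

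\medskip\noindent\underline{Quenched bound}: Fix $n\in\N$. The function $W(\eta)=\E_\eta\log u(0,n)$ is bounded, continuous and increasing. Forcing $X$ to be at $0$ at the multiples of $n$ gives $\E_\eta\log U(T)\ge\sum_{0\le k<\lfloor T/n\rfloor}\E_\eta W(\xi_{kn})$. Lemma \ref{dil} for fixed boxes $A$ gives $\E_\eta W(\xi_{kn})\ge\nu(W)-o(1)$ when $kn\ge T^{9/10}$. Finally, $\nu(W)/n\to\lambda_0$ by Lemma \ref{exist}. \qed

\section{Quenched vs.\ annealed: proof of Theorem \ref{T2}}\label{S4}

Section \ref{S4.1} introduces the path measure. Section \ref{S4.2} treats $d\le2$ and small $\kappa$. Section \ref{S4.3} treats $d=3,4$ subject to three propositions, which are proved in Sections \ref{S4.4}--\ref{S4.6}.

\subsection{The path measure and three entropy inequalities}\label{S4.1}

Let $Q_t(\cdot)=\EE(\,\cdot\;e^{\gamma H_t}/U(t))$. Under $Q_t$ the links and labels keep their law $\P$. For any functional $\Psi$, Jensen's inequality gives
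\begin{align}
Q_t(\Psi)&\le\gamma t+\log\EE\,e^{\Psi},\label{e1}\\
Q_t(\Psi)&\le\log\EE\,e^{\gamma H_t+\Psi}-\E\log U(t).\label{e2}
\end{align}
Next, let $Y$ take values in a countable set that carries a sub-probability $\pi$. Let $\Psi(y)$ be functionals of the links and labels with $\E e^{\Psi(y)}\le1$ for all $y$. Then $Q_t(\pi(Y)e^{\Psi(Y)})\le1$, and so
\begin{equation}\label{e3}
Q_t(\Psi(Y))\le Q_t\big(\log1/\pi(Y)\big).
\end{equation}
We put $\delta_\beta=\log\sum_{y\in\Z^d}e^{-\beta|y|_1}$, which tends to $0$ as $\beta\to\infty$.

By (\ref{e1}), the number $N_I$ of jumps of $X$ in a time interval $I$ satisfies
\begin{equation}\label{jumps}
\theta\,Q_t(N_I)\le\gamma t+2d\kappa e^\theta|I|,\qquad\theta>0 .
\end{equation}
Thus $Q_t(N_{[0,t]})\le Ct$, and $Q_t(N_I)=o(t)$ for $I$ of bounded length. The latter lets us ignore incomplete time blocks at the ends of $[0,t]$.

From now on $t\to\infty$ along a fixed ultrafilter. For a functional $F$ of $(\eta_v,X_v-X_0)_{v\le T}$, with time shifts $F^{(s)}$, put
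\[
\Qb(F)=\lim_t\frac1t\int_0^{t-T}Q_t(F^{(s)})\,ds .
\]
The formula $\mu(W)=\Qb(W(\eta_0))$ for continuous $W$ defines a probability measure $\mu$ on $\Omega$. We will apply (\ref{e1}--\ref{e3}) to sums over the times $s+jT$ and then average over the offset $s\in[0,T)$. This turns $(T/t)\,Q_t\sum_j$ into $\Qb$. Taking $\Psi=-\gamma H_t$ in (\ref{e2}), we find
\begin{equation}\label{en}
\lambda_0\le\gamma\,\mu(\eta(0)).
\end{equation}

\subsection{Low dimensions and slow diffusion}\label{S4.2}

\begin{lemma}\label{hole}
$\mu(\eta(0)=0)>0$ for all $d\ge1$ and $\kappa>0$.
\end{lemma}

\begin{proof}
Recall (\ref{dyad}). Only the scales $r_k\le t+r$ contribute up to time $t$. For such $k$ apply (\ref{e3}) with $Y=(X_{s+jr_k})_j$ and
\[
\Psi(y)=\sum_j\big[\theta D_k(y_j,s+jr_k)-C\theta^2r_k^{-d/2}\big],\qquad\pi(y)=\prod_jc\,r_k^{-d}e^{-|y_j-y_{j-1}|/r_k}.
\]
Averaging over $s$, using (\ref{jumps}) and optimizing over $\theta$, we get
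\[
\frac1t\int_0^tQ_t\big(D_k(X_s,s)\big)ds\le C\big(r_k^{-d/2}\log r_k\big)^{1/2},\qquad t\ge r .
\]
Summation over $k$ gives $\mu(p_r\eta(0))<1$ for large $r$. So $\mu(\eta(z)=0)>0$ for some $z$.

Condition $Q_t$ on $\xi$ and on the path outside $(s-1,s+1)$. The law of $X_s$ is then within a factor $e^{2\gamma}$ of the midpoint law of a random walk bridge. Hence $y+z$ is at least $c(z,L)$ times as likely as $y$ when $|y-X_{s\pm1}|\le L$. Summing over $y$ with $\xi_s(y+z)=0$ and using (\ref{jumps}), we obtain $\mu(\eta(0)=0)\ge c(z,L)[\mu(\eta(z)=0)-C/L]$. Take $L$ large.
\end{proof}

For $d\le2$, (\ref{en}) and Lemma \ref{hole} give $\lambda_0<\gamma=\lambda_1$.

For Theorem \ref{T2}(ii), use (\ref{lin1}) with $t_j=s+j$ and $b_j=\theta1_{\{y_j\}}$ for small $\theta>0$. Insert this into (\ref{e3}) with $Y=(X_{t_j})_j$ and $\pi(y)=\prod_je^{-\delta_\beta-\beta|y_j-y_{j-1}|_1}$. For $\kappa<1$, (\ref{jumps}) yields
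\[
\theta\,\mu(\eta(0)-\rho)\le C\theta^2+\delta_\beta+\beta\,\frac{\gamma+2d}{\log(1/\kappa)},
\]
with $C$ independent of $\kappa$. Let $\kappa\downarrow0$, $\beta\to\infty$ and $\theta\downarrow0$ in this order. By (\ref{en}), $\limsup_{\kappa\downarrow0}\lambda_0\le\gamma\rho<\lim_{\kappa\downarrow0}\lambda_1$.

\subsection{Dimensions three and four}\label{S4.3}

\emph{In the rest of Section \ref{S4} we assume that $d\ge3$ and $\lambda_0=\lambda_1$.} Then (\ref{e2}) becomes
\begin{equation}\label{e4}
\EE\,e^{\gamma H_t+\Psi}\le e^{\lambda_1t}\quad\Longrightarrow\quad Q_t(\Psi)\le\lambda_1t-\E\log U(t)=o(t).
\end{equation}
For $R\in\N$ let $\Lambda_R=\{0,\dots,R-1\}^d$. For $a\in C_c(\R^d)$ define the fluctuation field
\[
\Phi_R(a)(\eta)=R^{-d/2}\sum_{z\in\Z^d}\Big[R^{-d}\sum_{w\in\Lambda_R}a\Big(\frac{z+w}R\Big)\Big](\eta(z)-\rho).
\]

\begin{proposition}\label{P1}
If $a$ is supported in $B(0,K)$, then $\mu(\Phi_R(a)^2)\le C_K\|a\|_\infty^2$ for all $R$.
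\end{proposition}

\begin{proposition}\label{P2}
There are $a\in C_c^\infty$ and $c>0$ such that $\mu(\Phi_R(a))\ge cR^{2-d/2}$ for all large $R$.
\end{proposition}

\begin{proposition}\label{P3}
$\liminf_{R\to\infty}\mu(\Phi_R(a))\le0$ for all $a\in C_c^\infty$.
\end{proposition}

Proposition \ref{P2} contradicts Proposition \ref{P1} when $d=3$, and Proposition \ref{P3} when $d=4$. This completes the proof of Theorem \ref{T2}.

\subsection{Coarse graining: proof of Proposition \ref{P1}}\label{S4.4}

For a local function $g$ put $\nabla_eg=g\circ\tau_e-g$ for $|e|=1$. Put $\nabla_bg(\eta)=g(\eta^b)-g(\eta)$, where $\eta^b$ is $\eta$ with the states at the ends of the bond $b$ exchanged. For $v\in\R^d$ let
\[
\Gamma(v,g)=\kappa\sum_e(v\cdot e+\nabla_eg)^2+\frac1{2d}\sum_b(\nabla_bg)^2 .
\]
Define $\Gamma_\theta(v,g)$ in the same way, with each square $x^2$ replaced by $\cosh(\theta x)-1$.

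\begin{lemma}\label{move}
Let $F_s=v\cdot X_s+g(\eta_s)$. For all $\theta,T>0$ and $N\in\N$,
\[
\Qb\bigg(\sum_{j=0}^{N-1}\Big[\theta|F_{(j+1)T}-F_{jT}|-\int_{jT}^{(j+1)T}\Gamma_\theta(v,g)(\eta_s)\,ds-\log2\Big]\bigg)_{\!+}\le\log2 .
\]
\end{lemma}

\begin{proof}
Let $S_l$ be the above sum for the $l$-th group of $N$ consecutive blocks. Use $e^{(S_l)_+}\le1+e^{S_l}$ and $e^{|x|}\le e^x+e^{-x}$. Then $\exp\sum_l[(S_l)_+-\log2]$ is bounded by a convex combination of products, over sets of blocks, of factors $\exp[\pm\theta(F_{(j+1)T}-F_{jT})-\int\Gamma_\theta]$. By (\ref{norm}) and Lemma \ref{dav}, each product times $e^{\gamma H_t}$ has mean at most $e^{\lambda_1t}$. Apply (\ref{e4}) and average over the offset.
\end{proof}

Taking $N=1$ gives
\begin{equation}\label{inc}
\theta\,\Qb|F_s-F_0|\le s\,\mu(\Gamma_\theta(v,g))+2\log2,\qquad\text{and hence}\qquad\Qb|X_s-X_0|\le C\sqrt{1+s}.
\end{equation}
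The error term in (\ref{e4}) does not depend on $s$, so these bounds may be integrated over bounded sets of $s$ inside $\Qb$.

Now put $T=R^2$ and $t_j=s+jT$. For $w\in\Lambda_R$ let $Y_j$ be the point of $w+R\Z^d$ with $X_{t_j}-Y_j\in\Lambda_R$, and put
\[
V_j(y)=R^{-d/2}\big\langle a((\cdot-y)/R),\xi_{t_j}-\rho\big\rangle .
\]
Averaging over $w$ turns $V_j(Y_j)$ into $\Phi_R(a)(\eta_{t_j})$, and $|Y_{j+1}-Y_j|_1$ into $|X_{t_{j+1}}-X_{t_j}|_1$.

Let $\|a\|_*=\|a\|_{L^2}+\|a\|_{L^{8/7}}$, and let $\|a\|_{*,R}$ be the same quantity computed with Riemann sums of mesh $1/R$. As an operator from $\ell^{8/7}$ to $\ell^8$, $p_{kT}$ has norm at most $C(kT)^{-3d/8}$, and $3d/8>1$. Hence (\ref{lin1}) gives, for deterministic $y_j$ and $c_j$,
\begin{equation}\label{sg}
\log\E\exp\sum_jc_jV_j(y_j)\le C\|a\|_{*,R}^2\sum_jc_j^2\qquad\text{if }\ \|a\|_\infty\max_j|c_j|\le c_KR^{d/2}.
\end{equation}
Here $a$ is supported in $B(0,K)$, and $C$ depends only on $d$.

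\begin{proof}[Proof of Proposition \ref{P1}]
Let $\|a\|_\infty\le1$, and let $n_j$ be $V_j(Y_j)$ rounded towards zero. Then $|n_j|\le C_KR^{d/2}$. For small $\eps=\eps(K)$, (\ref{sg}) allows us to use (\ref{e3}) with $Y=(Y_j,n_j)_j$ and
\[
\Psi=\sum_j\big[\eps n_jV_j(y_j)-\tfrac12\eps n_j^2\big],\qquad\pi=\prod_jc\,e^{-|n_j|-|y_j-y_{j-1}|_1/R}.
\]
Since $n_jV_j(Y_j)\ge n_j^2$, this yields $Q_t\sum_jV_j(Y_j)^2\le C_KQ_t\sum_j(1+|Y_j-Y_{j-1}|_1/R)$. Average over $w$ and $s$, and use Jensen's inequality and (\ref{inc}).
\end{proof}

\begin{lemma}\label{typ}
There is a $C$ such that, for $a\in C_c^\infty$, $\theta,\beta>0$, $R\ge R_0(a,\theta)$, $T=R^2$ and $N\in\N$,
\[
\Qb\bigg(\sum_{j=0}^{N-1}\Big[\theta\Phi_R(a)(\eta_{jT})-C\theta^2\|a\|_*^2-\delta_\beta-\frac\beta R|X_{(j+1)T}-X_{jT}|_1\Big]\bigg)_{\!+}\le C\log(2N).
\]
\end{lemma}

\begin{proof}
Let $S_l$ be the above sum for the $l$-th group of $N$ blocks, with $V_j(Y_j)$ and $Y_j$ in place of $\Phi_R(a)$ and $X$. Let $Y$ record the first point $Y_{lN}$ of each group, the set of groups with $S_l>0$, and all $Y_j$ in those groups. Let $\pi$ have a factor $cN^{-d}\exp(-|Y_{lN}-Y_{(l-1)N}|_1/NR)$ for each group, and a factor $\exp(-\delta_\beta-\beta|Y_{j+1}-Y_j|_1/R)$ for each block in a recorded group. Apply (\ref{e3}) and (\ref{sg}), with $c_j=\theta$ in recorded groups and $c_j=0$ elsewhere. This gives
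\[
Q_t\sum_l(S_l)_+\le Q_t\sum_l\Big[C\log(2N)+\frac{|Y_{lN}-Y_{(l-1)N}|_1}{NR}\Big].
\]
Average over $w$ and $s\in[0,NT)$, and use the convexity of $x\mapsto x_+$ and (\ref{inc}).
\end{proof}

\subsection{The cloud: proof of Proposition \ref{P2}}\label{S4.5}

Let $\ell_\omega=\int_0^t1\{\omega(v)=X_v\}dv$, so that $H_t=\sum_\omega\sigma_\omega\ell_\omega$. Take $a\in C_c^\infty$ with $0\le a\le1$ and $a=1$ on $B(0,K+d)$, where $K$ is chosen in Step 2. Put
\[
S_\omega=\sum_ja\big((\omega(t_j)-Y_j)/R\big).
\]
Write ${\rm Av}(\Psi)$ for the limit of $t^{-1}Q_t(\Psi)$ averaged over $s$ and $w$. Then
\begin{equation}\label{av}
{\rm Av}\sum_\omega S_\omega(\sigma_\omega-\rho)=R^{d/2-2}\mu(\Phi_R(a)).
\end{equation}

\step1 \emph{The path meets many trajectories.} We have $e^{\gamma\ell}\le\min(e^{\gamma\ell},1/\rho)\,\E e^{\gamma\ell\sigma}$. Averaging first over the labels, we see that (\ref{e4}) applies to
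\[
\Psi=\sum_\omega\big[\gamma\ell_\omega(1-\sigma_\omega)-\min(\gamma\ell_\omega,\log1/\rho)\big].
\]
By Lemma \ref{hole}, ${\rm Av}\sum_\omega(1-e^{-\ell_\omega})\ge c\,\mu(\eta(0)=0)=:2c_0>0$.

\step2 \emph{Many of them have $S_\omega\ge1$.} Let $\ell_{\omega,j}$ be the part of $\ell_\omega$ collected in $[t_j,t_{j+1}]$. Let $N_j$ be the sum of $1-e^{-\ell_{\omega,j}}$ over the $\omega$ with $|\omega(t_j)-X_{t_j}|>KR$. If $S_\omega<1$, then $\omega$ is included for every $j$. Hence $\sum_{S_\omega<1}(1-e^{-\ell_\omega})\le\sum_jN_j+2T$.

For a fixed path $X$, the $N_j$ are independent under $\P$. By convexity,
\[
\exp\big[\theta(1-e^{-\ell})\big]\le e^\theta-(e^\theta-1)e^{-\ell}\le1+e^\theta\ell .
\]
The middle expression is a limit of functionals as in Lemma \ref{comp}: on a time grid of mesh $h$ take $\alpha=\exp(-h1\{\omega=X\})$ and $\beta=e^\theta(1-\alpha)$. Therefore
\[
\log\E e^{\theta N_j}\le e^\theta\int_{t_j}^{t_{j+1}}\sum_{|x-X_{t_j}|>KR}p_{v-t_j}(x,X_v)\,dv\le e^\theta\int_{t_j}^{t_{j+1}}\frac{|X_v-X_{t_j}|+R}{KR}\,dv .
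\]
Now (\ref{e1}) and (\ref{inc}) give ${\rm Av}\sum_jN_j\le(\gamma+Ce^\theta/K)/\theta$. Choose $\theta$ and then $K$, independently of $R$, to make this at most $c_0$. Then
\begin{equation}\label{many}
{\rm Av}\sum_{\omega\colon S_\omega\ge1}(1-e^{-\ell_\omega})\ge c_0 .
\end{equation}

\step3 \emph{Large values of $S_\omega$ are negligible.} For a small $\theta=\theta(a)\le1$ we may use (\ref{lin2}) with $b_j=\theta a((\cdot-y_j)/R)$ and $\delta=R^{-d}$. Its right side is at most $C$ per block. Moreover, $\log[1+\delta(e^{\theta S}-1)]\ge\theta(S-M)_+$ with $M=\theta^{-1}d\log R$. Apply (\ref{e3}) with $\pi=\prod_jce^{-|y_j-y_{j-1}|_1/R}$, and use (\ref{inc}), to get
\begin{equation}\label{big}
{\rm Av}\sum_\omega(S_\omega-M)_+\le CR^{-2}.
\end{equation}

\step4 \emph{The labels are biased.} Given $X$ and the links, weighting with $e^{\gamma H_t}$ leaves the labels independent. Their means become $\rho+\phi_\omega$, where
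\[
\phi_\omega=\frac{\rho(1-\rho)(e^{\gamma\ell_\omega}-1)}{1-\rho+\rho e^{\gamma\ell_\omega}}\ge c\,(1-e^{-\ell_\omega}).
\]
By Hoeffding's lemma, (\ref{e4}) applies to
\[
\Psi=-\eps\sum_\omega(S_\omega\wedge M)(\sigma_\omega-\rho-\phi_\omega)-\eps^2\sum_\omega(S_\omega\wedge M)^2 .
\]
The last sum is at most $M\sum_\omega S_\omega\le C_Rt$. Let $t\to\infty$ and then $\eps\downarrow0$, and use (\ref{many}), to get ${\rm Av}\sum_\omega(S_\omega\wedge M)(\sigma_\omega-\rho)\ge c\,c_0$. By (\ref{big}), the left side of (\ref{av}) is at least $c\,c_0-CR^{-2}$. \qed

\subsection{A visible cloud stops the path: proof of Proposition \ref{P3}}\label{S4.6}

We use the space of gradients familiar from the theory of Kipnis and Varadhan \cite{KV}. Since $\mu$ is not known to be ergodic, we keep track of its invariant functions.

\step1 \emph{Gradients and invariant functions.} Let $\cH$ be the Hilbert space of families $h=(h_e,h_b)$ of functions on $\Omega$ with norm $\|h\|^2=\mu(\kappa\sum_eh_e^2+\frac1{2d}\sum_bh_b^2)$. Let $\cG\subset\cH$ be the closure of $\{\nabla g\colon g\text{ local}\}$. For $v\in L^2(\mu;\R^d)$ put $\iota(v)=((v\cdot e)_e,0)\in\cH$.

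Let $\cI$ be the set of $k\in L^2(\mu)$ for which there are local $k_n\to k$ in $L^2(\mu)$ with $\nabla k_n\to0$ in $\cH$. It is a closed subspace that contains the constants and is stable under $k\mapsto|k|$. Hence $\cI=L^2(\Omega,\cJ,\mu)$ for a $\sigma$-field $\cJ$.

If $k\in\cI$ takes values in $[0,1]$, then by truncation we may assume that the $k_n$ do too. Two consequences follow. First, $\nabla(k_ng)\to k\nabla g$ for local $g$. By linearity,
\begin{equation}\label{mod}
k\,\cG\subset\cG\qquad\text{for all bounded }k\in\cI .
\end{equation}
Second, $\Gamma_\theta(0,k_n)\le C_\theta\Gamma(0,k_n)$. Letting $n\to\infty$ and then $\theta\to\infty$ in (\ref{inc}), we get $\Qb|k_n(\eta_s)-k_n(\eta_0)|\to0$. So, for local $W$,
\begin{equation}\label{slow}
\Qb\big(k_n(\eta_0)W(\eta_s)\big)\to\mu(kW),
\end{equation}
and the same holds after integration over a bounded set of $s$.

\step2 \emph{The limiting field.} Fix a countable dense $\mathbb Q$-linear subspace $\cD\subset C_c^\infty$ that is closed under differentiation and contains the function in the proposition. By Proposition \ref{P1} there is a sequence $R\to\infty$ along which $\Phi_R(a)$ converges weakly in $L^2(\mu)$, for all $a\in\cD$. Call the limit $\Phi(a)$.

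We have $\Phi_R(a)\circ\tau_e=\Phi_R(a(\cdot-e/R))$. By Proposition \ref{P1},
\[
R\,\nabla_e\Phi_R(a)=-\Phi_R(e\cdot\nabla a)+O(1/R)\qquad\text{in }L^2(\mu).
\]
Also $|R\nabla_b\Phi_R(a)|\le C_aR^{-d/2}$, and only $O(R^d)$ bonds contribute. Hence $R\nabla\Phi_R(a)$ is bounded in $\cH$ and converges weakly to $-\iota(\Phi(\nabla a))$. In particular $\nabla\Phi_R(a)\to0$. Both $\cG$ and the closure of the graph of $\nabla$ are weakly closed, so
\begin{equation}\label{lim}
\Phi(a)\in\cI,\qquad\iota(\Phi(\nabla a))\in\cG,\qquad a\in\cD .
\end{equation}

\step3 \emph{The field is controlled by the diffusivity.} Let $k\in\cI$ take values in $[0,1]$, let $g_1,\dots,g_d$ be local, and let $\theta,\beta,\vartheta>0$. With $e_1,\dots,e_d$ the standard basis, we claim that
\begin{equation}\label{key}
\theta\,\mu(k\Phi(a))\le\Big(C\theta^2\|a\|_*^2+\delta_\beta+\frac{d\beta}\vartheta\Big)\mu(k)+\beta\vartheta\sum_{i=1}^d\mu\big(k\,\Gamma(e_i,g_i)\big).
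\end{equation}
Lemmas \ref{move} and \ref{typ} bound quantities of the form $\Qb(S_+)$, and hence also $\Qb(k_n(\eta_0)S)$. Use Lemma \ref{move} in this form, with $F_s=e_i\cdot X_s+g_i(\eta_s)$, $T=R^2$ and $\vartheta/R$ in place of $\theta$. For large $R$ we have $\Gamma_{\vartheta/R}\le(\vartheta/R)^2\Gamma$. By (\ref{slow}),
\[
\limsup_{n\to\infty}\frac1{NR}\,\Qb\Big(k_n(\eta_0)\sum_{j<N}\big|e_i\cdot(X_{(j+1)T}-X_{jT})\big|\Big)
\le\frac{\mu(k)+1/N}\vartheta+\vartheta\mu\big(k\Gamma(e_i,g_i)\big)+\frac{2\|g_i\|_\infty}R .
\]
Insert this into Lemma \ref{typ}, divide by $N$, and let $n$, $N$ and $R$ tend to infinity in this order. This proves (\ref{key}).

\step4 \emph{Conclusion.} In (\ref{key}) take $g_i=0$, $\beta=\vartheta=1$ and $\theta=1/\|a\|_*$. Since $\Phi(a)$ is $\cJ$-measurable and $k$ is arbitrary, we get $|\Phi(a)|\le C\|a\|_*$ $\mu$-a.s.\ for all $a\in\cD$. Hence, for $\mu$-a.e.\ $\eta$, the functional $a\mapsto\Phi(a)(\eta)$ is given by a function in $L^2(\R^d)+L^8(\R^d)$. Let $B\in\cJ$ be the event that this function is not zero.

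A nonzero function in $L^2+L^8$ cannot be invariant under the translations along a line. So, on $B$, the vectors $\Phi(\nabla a)$, $a\in\cD$, span $\R^d$. Split $B$ into countably many sets $B_n\in\cJ$, on each of which a fixed $d$-tuple of these vectors forms a matrix with bounded inverse. By (\ref{mod}) and (\ref{lim}), $\iota(1_{B_n}e_i)\in\cG$. Summing over $n$ gives $\iota(1_Be_i)\in\cG$. Therefore
\[
\inf_{g\text{ local}}\mu\big(1_B\Gamma(e_i,g)\big)\le\inf_{g\text{ local}}\|\iota(1_Be_i)+\nabla g\|^2=0 .
\]
Now take $k=1_B$ in (\ref{key}), minimize over the $g_i$, and let $\vartheta\to\infty$ and then $\beta\to\infty$. Since $\Phi(a)=0$ outside $B$, we obtain $\mu(\Phi(a))\le C\theta\|a\|_*^2$ for all $\theta>0$. So $\mu(\Phi(a))\le0$. \qed

\section{High dimensions: proof of Theorem \ref{T3}}\label{S5}

In this section $d\ge5$, $\kappa$ is large, and constants do not depend on $\kappa$. We expand the first two moments as a gas of time intervals and cut at the times that are not covered, as Mukherjee and Varadhan \cite{MV} do for the polaron. Section \ref{S5.1} states the main estimate. Sections \ref{S5.2}--\ref{S5.3} deduce Theorem \ref{T3} from it, and Section \ref{S5.4} proves it.

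\subsection{A renewal expansion}\label{S5.1}

We need an auxiliary parameter $m\in[0,1]$, and all bounds will be uniform in it. Put \emph{marks} on each site at rate $m$. They cut the trajectories into \emph{strands}, and each strand receives its own independent label. The catalyst is still reversible with respect to $\nu$. We define $\lambda_p=\lambda_p(m)$ with a $\limsup$, so that (\ref{norm}) remains valid. Put $\bar\lambda_p=\lambda_p-\gamma\rho\in[0,\gamma]$.

Take $p\in\{1,2\}$ independent walks $X^i$ on $[0,n]$. Let $\ell_\omega$ be the total time they spend on the strand $\omega$. Averaging $\exp[\gamma\sum_i\int_0^n(\xi_s(X_s^i)-\rho)ds]$ over the labels gives
\[
\cW_n=\exp\sum_\omega\psi(\ell_\omega),\qquad\psi(\ell)=\log(1-\rho+\rho e^{\gamma\ell})-\gamma\rho\ell .
\]
Note that $\psi(0)=\psi'(0)=0$, $\psi'\le\gamma$ and $0\le\psi''\le\gamma^2$.

An \emph{arc} $\alpha$ consists of a \emph{source} $(i,s)$ and a \emph{sink} $(j,s')$ with $s<s'$. Its weight $w(\alpha)$ is zero unless $(X_s^i,s)$ and $(X_{s'}^j,s')$ lie on one strand. In that case we identify $\alpha$ with the segment of the strand between these points, and put $w(\alpha)=\psi''(\ell)$, where $\ell$ is the total time the walks spend on the segment. Then $\sum_\omega\psi(\ell_\omega)=\int w(\alpha)\,d\alpha$, and so
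\begin{equation}\label{gas}
\cW_n=\sum_{k\ge0}\frac1{k!}\int w(\alpha_1)\cdots w(\alpha_k)\,d\alpha_1\cdots d\alpha_k=:\int w(\cA)\,d\cA .
\end{equation}
The integral of $w(\alpha)$ over one endpoint, with the other one fixed, is at most $\sup\psi'\le\gamma$.

Let $\widehat E_z$ be $e^{-p\bar\lambda_pn}$ times the expectation over links, marks and walks started from $z\in(\Z^d)^p$. Put $Z_p(n;z,z')=\widehat E_z(\cW_n;X_n=z')$. Call $\cA$ \emph{irreducible} if every integer in $(0,n)$ lies in the time interval of one of its arcs. Define $K_p(n;z,z')$ like $Z_p$, with (\ref{gas}) restricted to irreducible $\cA$. Independence in time gives
\begin{equation}\label{ren}
Z_p(n)=\sum_{k=1}^nK_p(k)Z_p(n-k).
\end{equation}
We write $|Z_p(n;z)|$ for the sum over $z'$, and put $M_N=\max_{0\le n\le N}\sup_z|Z_p(n;z)|$. For $p=1$, (\ref{norm}) gives $M_N=1$. Let $k_p(n)$ be the supremum over $z$ of the contribution of non-empty $\cA$ to $|K_p(n;z)|$.

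\begin{proposition}\label{blocks}
For $p=1,2$, large $\kappa$ and all $N$,
\[
\sum_{n\le N}n^{21/20}e^{mn}k_p(n)\le CM_N\kappa^{-1/50}.
\]
\end{proposition}

We also need two rough bounds. Call $(c-1,c]$ the \emph{cell} $c$. Let $L_c^i$ be the occupation measure of $X^i$ in this cell, and put $\zeta_c=\sum_i\|L_c^i\|_2\le2$.

\begin{lemma}\label{rough}
{\rm(i)} For $q\ge2$ and $J\subset\{1,\dots,n\}$, $\widehat E_z(\cW_n\prod_{c\in J}\zeta_c^q)\le(\kappa n)^C(C_q\kappa^{-q/2})^{|J|}$, where $C$ does not depend on $q$.\\
{\rm(ii)} Let $E_r$ be the event that a given walk $X^i$, or a given trajectory $\omega_y$, reaches distance $r$ from its starting point by time $n$. Then $\widehat E_z(\cW_n;E_r)\le(\kappa n)^Ce^{-cr/\sqrt{\kappa n}}$.
\end{lemma}

\begin{proof}
Let $\Xi=(X^1,\dots,X^p,\omega_y)$. The process $(\xi,\Xi)$ is reversible with respect to $\nu$ times counting measure. As in (\ref{norm}), its semigroup with potential $\gamma\sum_i\eta(x_i)$ has norm at most $e^{p\lambda_pt}$. Insert the weight $e^{\theta\cdot(\Xi_t-\Xi_0)}$ with $|\theta|=(\kappa n)^{-1/2}$. By Lemma \ref{dav}, the norm increases by a factor at most $e^{Ct/n}$.

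Suppose that a functional $\vartheta\ge0$ of the increments of $\Xi$ in one cell is inserted as well. Then the operator for that cell has norm at most $e^{2\gamma}E(\vartheta e^{\theta\cdot(\Xi_1-\Xi_0)})\le C\|\vartheta\|_{L^2}$. Indeed, given the links and marks, the evolution of $\xi$ is a contraction of $L^2(\nu)$. Choose $\theta$ parallel to a prescribed value $x$ of $\Xi_n-\Xi_0$. After normalization, the corresponding operator on $L^2(\nu)$ has norm at most
\[
Ce^{-|x|/\sqrt{\kappa n}}\prod_{c\in J}C\|\vartheta_c\|_{L^2}.
\]
The sum over $x$ costs a power of $\kappa n$.

For (i), note that $\|L_1^i\|_2^2\le2\int_0^1ds\int_s^\infty1\{X_v^i=X_s^i\}dv$. The inner integral is exponentially distributed with mean $C/\kappa$, so $\|\zeta_c^q\|_{L^2}\le C_q\kappa^{-q/2}$. For (ii), there is an integer $k<n$ such that $|\Xi_k-\Xi_0|\ge r/2$, or such that $\Xi$ moves by $r/2$ in cell $k+1$. In the first case apply the operator bound to $[0,k]$ and $[k,n]$. In the second take for $\vartheta$ the indicator, whose norm is at most $Ce^{-cr/\sqrt\kappa}$.
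\end{proof}

\subsection{The first two moments}\label{S5.2}

Let $Z_0=Z_1\otimes Z_1$, and let $K_0$ be the irreducible kernel of two walks in independent catalysts, with the same normalization. These kernels satisfy (\ref{ren}) too.

\begin{proposition}\label{mom}
Let $m=0$ and let $\kappa$ be large. Then $\sum_n|K_1(n)|=1$ and $\lambda_2=\lambda_1$. Moreover, $|Z_2|\le2$, and $K_2=K'+K''$ with $0\le K'\le K_0$ and $K''\ge0$, where
\[
q(z)=\sum_{k\ge0}\sum_{z'}Z_0(k;z,z')\sum_n|K''(n;z')|
\]
is at most $\frac12$ and tends to $0$ as $|z_1-z_2|\to\infty$.
\end{proposition}

\begin{proof}
We start with arbitrary $m\in[0,1]$.

\step1 \emph{Splitting.} Put $r=|z_1-z_2|/5$. If $r\ge2$, let $E$ be the event that, during $[0,n]$ and for $i=1,2$, the walk $X^i$ stays in $B(z_i,r)$ and every trajectory that visits this ball stays in $B(z_i,2r)$. If $r<2$, let $E=\emptyset$. Let $K''$ be the part of $K_2$ that comes from non-empty $\cA$ on $E^c$, and let $K'$ be the rest.

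On $E$, each arc belongs to a single walk, its weight is not affected by the other walk, and it lies in $B(z_i,2r)$. The two balls involve independent links and marks. Hence $K'(n)\le e^{-2(\lambda_2-\lambda_1)n}K_0(n)$. A trajectory $\omega_y$ that violates $E$ for the index $i$ moves by at least $(r+|y-z_i|)/5$. Summing Lemma \ref{rough}(ii) over $y$, we get
\begin{equation}\label{Kpp}
|K''(n;z)|\le\min\Big\{k_2(n),\ (\kappa n)^Ce^{-c|z_1-z_2|/\sqrt{\kappa n}}\Big\}.
\end{equation}

\step2 \emph{Green function.} Since $|Z_0|\le1$, the kernel $\sum_nK_0(n)$ has mass at most 1. Through $\cA=\emptyset$ it contains, with weight at least $e^{-2\gamma}$, a free step of the two walks. After $j$ free steps, their difference lies in a given ball of radius $r\ge1$ with probability at most $Cr^d(\kappa j)^{-d/2}$. The mean number of steps between free steps is at most $e^{2\gamma}$. Therefore
\begin{equation}\label{green}
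\sum_kZ_0\big(k;z,\{|z_1'-z_2'|\le r\}\big)\le C\sum_{j\ge0}\min\{1,r^d(\kappa j)^{-d/2}\}\le C(1+r^2/\kappa).
\end{equation}
By dominated convergence over the number of steps, the left side tends to $0$ as $|z_1-z_2|\to\infty$.

\step3 \emph{Induction.} Let $\delta=\min\{m/2,2(\lambda_2-\lambda_1)\}$. Define $q_N$ like $q$, with $e^{\delta n}K''(n)$ in place of $K''(n)$ and with $n\le N$. Take the geometric mean of the two bounds in (\ref{Kpp}), with weights $1-\beta$ and $\beta$. For a small fixed $\beta$, (\ref{green}), H\"older's inequality and Proposition \ref{blocks} give
\begin{equation}\label{qN}
q_N(z)\le C\sum_{n\le N}n\,(\kappa n)^{C\beta}\big(e^{mn}k_2(n)\big)^{1-\beta}\le CM_N\kappa^{-1/100}.
\end{equation}
Let $Z'$ be the renewal sequence of $K'$. With convolution in time, $Z_2=\sum_j(Z'K'')^jZ'$, and $e^{\delta n}Z'(n)\le Z_0(n)$. If $M_{N-1}\le2$, then $M_N\le2e^{2\gamma}$. For large $\kappa$ this gives $q_N\le\frac12$, and therefore $e^{\delta N}|Z_2(N;z)|\le2$. By induction the last bound holds for all $N$. The definition of $\lambda_2$ now forces $\delta=0$. Thus $\lambda_2=\lambda_1$ when $m>0$. The claims about $q$ follow from (\ref{green}--\ref{qN}) by dominated convergence.

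\step4 \emph{Removing the marks.} Let $m>0$. The sum $\sum_n|K_1(n)|$ is at most 1, since $|Z_1|\le1$. By Proposition \ref{blocks} its terms decay exponentially. If it were less than 1, then $|Z_1(n)|$ would decay exponentially, against the definition of $\lambda_1$. So it equals 1.

As $m\downarrow0$, $\E U(n)^p$ increases to its value at $m=0$, because $\psi$ is superadditive. Since $\lambda_1=\sup_nn^{-1}\log\E U(n)$, also $\lambda_1(m)\uparrow\lambda_1(0)$. The bound $\E U(n)^2\le2e^{2\lambda_1n}$ therefore passes to $m=0$ and gives $\lambda_2=\lambda_1$ there. The identity $\sum_n|K_1(n)|=1$ passes to $m=0$ by the uniform tail bound in Proposition \ref{blocks}.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}\label{S5.3}

Let $m=0$. The kernel $K_1$ is the law of a pair (duration, displacement). The duration is aperiodic and has finite mean, so $|Z_1(n)|\to z_\infty>0$ by the renewal theorem.

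Let $W_n^x$ be $e^{-\lambda_1n}$ times the total mass of the solution started from $\delta_x$. From $Z_2=Z'+Z'K''Z_2$ we get ${\rm Cov}(W_n^x,W_n^y)\le2q(x,y)$. So the average of $W_n^x$ over a large box $\Lambda$ is close to $|Z_1(n)|$ in $L^2$, uniformly in $n$. By the Markov property at time 1, $W_{n+1}^0$ stochastically dominates $c(\Lambda,\kappa)$ times this average. Hence
\begin{equation}\label{tight}
(1/W_n^0)_{n\in\N}\ \text{ is tight.}
\end{equation}
In particular $\lambda_0=\lambda_1$.

The displacement is nondegenerate and has the symmetries of the lattice. By H\"older's inequality and Lemma \ref{rough}(ii), $\sum_y|y|^2K_1(n;0,y)\le C(\kappa n)^{1+C\beta}k_1(n)^{1-\beta}$ for $n\ge2$. This is summable as in (\ref{qN}), so the variance is finite. By the central limit theorem for renewal-reward processes, the position at the first renewal after time $n-\sqrt n$, divided by $\sqrt n$, converges in law to some ${\cal N}(0,\varsigma^2{\rm Id})$ with $\varsigma>0$. Given the past up to that renewal, the probability that $n$ is a renewal time tends to $z_\infty$ in probability, and the remaining displacement is $o(\sqrt n)$. Thus, if $\varphi$ is bounded and continuous with Gaussian mean zero and $\varphi_n=\varphi(\cdot/\sqrt n)$, then
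\begin{equation}\label{aclt}
Z_0(n-k;z,\varphi_n\otimes\varphi_n)\to0\qquad\text{for all fixed }k,z .
\end{equation}

Since $K'\le K_0$, the kernel $Z'$ describes the renewal process of $K_0$ with killing. The probability that killing happens at some step after the $j$-th tends to $0$ as $j\to\infty$. Conditioning on the first $j$ steps, we see that (\ref{aclt}) holds for $Z'$ too. Because $\sum_j(Z'K'')^j$ has total mass at most 2 in space and time, it also holds for $Z_2$. For $k=0$ and $z=(0,0)$ this says that $e^{-\lambda_1n}\sum_xu(x,n)\varphi_n(x)\to0$ in $L^2$. Divide by $W_n^0$ and use (\ref{tight}). \qed

\subsection{Proof of Proposition \ref{blocks}}\label{S5.4}

We extract from $\cA$ a forest of pieces of arcs that do not interact with each other or with the arcs that remain. The first stage uses the laces of Brydges and Spencer \cite{BS}. Two paths \emph{touch} when they are within distance 1 at a common time.

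\step1 \emph{The forest.} Fix the walks, links and marks, and a non-empty irreducible $\cA$ with $w(\cA)>0$. Put $c_0=1$. Let $\alpha_k$ be the arc with the latest sink among those whose source is in a cell $\le c_{k-1}$, and let $c_k$ be the cell of its sink. Stop at the first $k\ge1$ with $c_k=n$. For $n\ge2$ the $c_k$ increase strictly, and the source of $\alpha_{k+1}$ is in a cell in $(c_{k-1},c_k]$. So $\alpha_k$ is the only earlier arc in this sequence that $\alpha_{k+1}$ can touch.

For $k=1,2,\dots$ in turn, follow $\alpha_k$ backwards from its sink, until it touches an earlier piece or reaches its source. The part traversed is a \emph{piece}. In the first case the earlier piece is its \emph{parent}. In the second case it is a \emph{root}.

Then repeat the following as long as some unused arc touches a piece. Take such an arc with the earliest source, and follow it forwards until it first touches a piece. This gives a new piece and its parent. \emph{Discard} all other unused arcs whose source is in the same cell. Ties are broken by a fixed rule.

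At the end, the remaining arcs touch no piece, and two pieces touch only at an instant where one of them is stopped. The \emph{leaves} are the starting points of the pieces and the sources of the roots. Each cell contains at most three leaves. With the stopping points as inner nodes, each root and its descendants form a plane tree whose inner nodes have degree 3. The \emph{type} of the tree is its shape, together with the information which pieces run backwards. There are at most $C^k$ types with $k$ leaves.

Order the trees as their roots were created. Let the $l$-th tree extend over $L_l$ cells, the last of which is $n_l$, and put $n_0=1$. By construction the range of the $l$-th tree contains the cell $n_{l-1}$, and the last tree ends in cell $n$. Hence
\begin{equation}\label{span}
L_l=(n_l-n_{l-1})+o_l,\qquad1\le o_l\le n_{l-1}.
\end{equation}

\step2 \emph{Decoupling.} Fix the types and the leaves. Then the pieces are determined by the links, since each non-root piece stops when it first touches its parent. Integrating over the other endpoint of its arc costs at most $\gamma$. A root has weight at most $\gamma^2$. Integrating over the discarded arcs costs at most $e^{2\gamma}$ per piece.

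A path involves only the marks on it and the links on the bonds that contain its current position. For paths that do not touch, these are disjoint parts of the Poisson processes. Reveal the pieces one by one, and then the remaining arcs. On the event that they are separated as in Step 1, the expectation is the same as if each piece, and the family of remaining arcs, used its own independent copy of the links and marks. We make this replacement and then drop the separation constraint. By (\ref{gas}), the remaining arcs contribute at most $\E(\cW_n\mid X^1,\dots,X^p)$. The pieces become independent simple random walks killed at rate $m$.

Sum over the cell $c_v$ of each node $v$ and over its site $z_v$, which for an inner node is the position of the parent. For an edge $e=vv'$ put $\Delta_e=|c_v-c_{v'}|$. Suppose that a killed walk is at $z_v$ at some time in cell $c_v$. Then it comes within distance 1 of $z_{v'}$ in cell $c_{v'}$ with probability at most $Ce^{-m\Delta_e}p_{\Delta_e+2}(z_v,z_{v'})$. Indeed, after doing so, the walk without killing is at $z_{v'}$ at elapsed time $\Delta_e+2$ with probability at least $c$. Use the strong Markov property along each piece, and integrate over the leaves within their cells. A tree with $k$ leaves and given cells then contributes at most $C^kD\prod_ee^{-m\Delta_e}$, where
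\[
D=\sum_{(z_v)}\ \prod_{\text{leaves }v}\Big(\sum_iL_{c_v}^i(z_v)\Big)\prod_{e=vv'}p_{\Delta_e+2}(z_v,z_{v'}).
\]

\step3 \emph{Bounds on a tree.} Evaluate $D$ from the leaves towards an edge with the largest value $\Delta_{\max}$. Use $\|gg'\|_1\le\|g\|_2\|g'\|_2$ at the inner nodes, $\|p_{\Delta+2}\,g\|_2\le C(1+\Delta)^{-d/4}\|g\|_1$ along the edges, and $p_{\Delta+2}\le C(1+\Delta)^{-d/2}$ on the last edge. Since $d\ge5$,
\[
D\le C^k(1+\Delta_{\max})^{-5/4}\prod_e(1+\Delta_e)^{-5/4}.
\]
On the other hand, $\|gg'\|_2\le\|g\|_2\|g'\|_2$ and $\|p_tg\|_2\le\|g\|_2$ give $D\le\prod_{\rm leaves}\zeta_{c_v}$. Interpolating, we get
\begin{equation}\label{D}
D\le C^k\prod_{\rm leaves}\zeta_{c_v}^{1/10}\ (1+\Delta_{\max})^{-9/8}\prod_e(1+\Delta_e)^{-9/8}.
\end{equation}

\step4 \emph{Averaging over the walks.} Let the whole forest have $k\ge2$ leaves, and let $J$ be the set of their cells, so that $|J|\ge k/3$. Apply H\"older's inequality and Lemma \ref{rough}(i) with a large fixed $q$. For $n\le N$ this gives
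\begin{equation}\label{leaf}
\widehat E_z\Big(\cW_n\prod_{\rm leaves}\zeta_{c_v}^{1/10}\Big)\le C^kM_N(\kappa n)^{1/100}\kappa^{-|J|/20}\le M_N\,n^{1/100}\big(C\kappa^{-1/100}\big)^k .
\end{equation}

\step5 \emph{Summation.} Let $V(L)$ be the sum of
\[
(C\kappa^{-1/100})^k(1+\Delta_{\max})^{-9/8}\prod_e(1+\Delta_e)^{-9/8}e^{-m\Delta_e}
\]
over the types and cells of a single tree that extends over $L$ cells and has a given last cell. Here $k\ge2$ is its number of leaves. The tree has $2k-3$ edges, and $L\le1+\sum_e\Delta_e$. So $L\le2k(1+\Delta_{\max})$ and $L\le\prod_e(1+\Delta_e)$. Since $\frac98-\frac1{10}>1$, we obtain for large $\kappa$
\[
\eps:=\sum_LL^{11/10}e^{mL}V(L)\le\sum_{k\ge2}(C\kappa^{-1/100})^k\le C\kappa^{-1/50}.
\]
It follows that, for every $n'\ge1$,
\[
\sum_{b\ge0}\sum_{o=1}^{n'}(n'+b)^{11/10}e^{mb}V(b+o)\le2\sum_L\big[(n')^{11/10}L+n'L^{11/10}\big]e^{mL}V(L)\le4\eps\,(n')^{11/10}.
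\]
Apply this to the trees one after the other, using (\ref{span}). Together with (\ref{D}--\ref{leaf}) it gives
\[
\sum_{n\le N}n^{11/10-1/100}e^{mn}k_p(n)\le CM_N\sum_{l\ge1}(4\eps)^l\le CM_N\kappa^{-1/50}.
\]
This proves Proposition \ref{blocks}. \qed

\end{document}
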